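# Maximal Irredundant Set Enumeration and Search with Search Space $O(1.9^n)$

Claude

*Autonomous unpublished manuscript*

## Abstract

A vertex set is irredundant if each of its members dominates a vertex that no other member dominates. Maximal irredundant sets generalize maximal independent sets and minimal dominating sets. For those two families, bounds of the form $(2-\varepsilon)^n$ on their number in an $n$-vertex graph have long been known. Whether such a bound holds for maximal irredundant sets has remained open.

We prove that every $n$-vertex graph has at most $1.9^n$ maximal irredundant sets, and that they can be listed in $O(1.9^n)$ time and polynomial space. The proof uses a set-first branching algorithm, which chooses the members of a solution first and postpones the choice of their private neighbors. It resembles the clique-first principle that Jang, Nam, Park, and Kim introduced for defective cliques. Our bound also improves the $O(1.9341^n)$ bound known for claw-free graphs, and it gives the lower and upper irredundance numbers in $O(1.9^n)$ time and polynomial space. Finally, we show that a bound $(2-\varepsilon)^n$ holds for all hypergraphs with $O(n)$ edges, and that this restriction is necessary.

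## 1 Introduction

Many placement problems in networks ask for a set of vertices that covers the graph without waste. The number of such sets limits the speed of any algorithm that lists them. Moon and Moser [12] showed that an $n$-vertex graph has at most $3^{n/3}$ maximal independent sets. Fomin, Grandoni, Pyatkin, and Stepanov [7] showed that it has $O(1.7159^n)$ minimal dominating sets.

These are the first two levels of the domination chain of Cockayne, Hedetniemi, and Miller [4]. Every maximal independent set is a minimal dominating set, and every minimal dominating set is a *maximal irredundant set*. This paper concerns the third level.

Write $N[u]$ for the closed neighborhood of $u$. A set $I$ is *irredundant* if every $v\in I$ has a *private neighbor*, that is, a vertex $u$ with $N[u]\cap I=\{v\}$. It is *maximal* if no proper superset is irredundant. For example, in the cycle $u_1u_2u_3u_4u_5$, the set $\{u_1,u_2\}$ is irredundant, with private neighbors $u_5$ and $u_3$. It is maximal, although it does not dominate $u_4$.

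*Existing algorithms and limitations.* Golovach et al. [8, 9] bounded the number of maximal irredundant sets in chordal and claw-free graphs, and gave graphs with $10^{n/5}\approx1.5849^n$ such sets. The general question was left open:

> Is there an $\varepsilon>0$ such that every $n$-vertex graph has $O((2-\varepsilon)^n)$ maximal irredundant sets, and can they be listed within this time?

Binkele-Raible et al. [1] broke the $2^n$ barrier for finding one smallest or one largest maximal irredundant set; see Table 1. Such algorithms may discard a set because of its size, so they do not bound the number of solutions.

A natural way to branch is to assign a private neighbor to each vertex when it enters the solution. Enumerating these assignments is too expensive. A disjoint union of $n/3$ triangles has only $3^{n/3}$ maximal irredundant sets, but they admit $9^{n/3}>2.08^n$ assignments in total.

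**Table 1: Exponential factors of earlier bounds and ours.**

| Problem | Earlier bound | This paper |
|---|---|---|
| Number and listing, all graphs | $2^n$ | $1.9^n$ |
| Number and listing, claw-free graphs | $1.9341^n$ [9] | $1.9^n$ |
| Smallest maximal irredundant set | $1.99914^n$ [1] | $1.9^n$ |
| Largest irredundant set, polynomial space | $1.9369^n$ [1] | $1.9^n$ |

Jang, Nam, Park, and Kim [10] removed a similar explosion for defective cliques by reordering the search. They postpone the branches that introduce missing edges and restrict the branching with a pivot. Their inductive bound carries a separate factor for the postponed choices. We similarly postpone the choice of private neighbors.

*Contributions.* We answer both parts of the question affirmatively.

- We give a set-first algorithm that keeps every possible private neighbor of a chosen vertex available for later (Section 3.1). Its pivoting rules make the choice only when few options remain (Section 3.2).
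- We prove that a hypergraph with $n$ vertices and $m$ edges has at most $(8/5)^n(19/16)^m$ maximal irredundant sets. For graphs this is $1.9^n$ (Section 3.3).
- We prove a bound $(2-\varepsilon)^n$ whenever $m=O(n)$, and show that no fixed $\varepsilon$ works when $m/n$ is unbounded (Section 3.4).
- We compute both irredundance numbers in $O(1.9^n)$ time and polynomial space (Section 4).

## 2 Preliminaries

We work with a hypergraph $H=(V,E)$ with $n$ vertices and $m$ edges. Each edge is a subset of $V$.

**Definition 2.1 (Irredundant set).** Let $v\in I\subseteq V$. An edge $e$ is a *private edge* of $v$ with respect to $I$ if $e\cap I=\{v\}$. The set $I$ is *irredundant* if each of its vertices has a private edge.

Two properties follow directly from the definition.

**Property 2.1 (Hereditary).** *Every subset of an irredundant set is irredundant.*

Maximality can therefore be tested in polynomial time by trying to add one vertex at a time.

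**Property 2.2 (Graphs).** *The irredundant sets of an $n$-vertex graph are those of the hypergraph with edges $N[u]$, $u\in V$. This hypergraph has $m\le n$.*

### 2.1 Problem Statements

**Maximal Irredundant Set Enumeration.** Given a graph or hypergraph, output each maximal irredundant set exactly once.

**Minimum and Maximum Irredundant Set Search.** Given a graph $G$, find a smallest and a largest maximal irredundant set. Their sizes are the *lower* and *upper irredundance numbers*, $\mathrm{ir}(G)$ and $\mathrm{IR}(G)$.

### 2.2 Related Works

*Pivoting.* Pivoting for maximal cliques is due to Bron and Kerbosch [2]. Tomita, Tanaka, and Takahashi [14] showed that a suitable pivot attains the Moon–Moser bound, and Jang et al. [10] extended this to defective cliques. The order of our search and the shape of our analysis resemble those of [10], but we use none of its lemmas.

*Domination.* Our potential is an instance of measure and conquer [6]. Weighting both the elements and the sets of a set system is the method used for minimal dominating sets in [7]. The $2^n$ barrier for minimal connected dominating sets was broken in [11]. Recording the uncovered edges and the current private edges of each chosen vertex is also standard in hitting set enumeration [13].

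*Irredundance.* The algorithms in [1] use designated private neighbors and a reduction to induced matchings. For chordal graphs, [8] gives the stronger bound $O(1.7549^n)$. A separate line of work measures enumeration time against the output size [3, 5]. Our concern is how large that output can be.

## 3 A New Branching Algorithm

### 3.1 A Set-First Approach

An *instance* is a pair $(S,C)$ of disjoint vertex sets. The vertices of $S$ have been chosen, and those of $C$ are *candidates*. An *extension* of $(S,C)$ is an irredundant set $I$ with $S\subseteq I\subseteq S\cup C$.

The edges that may still become private are described by the families

$$
\mathcal F=\{e\cap C: e\in E,\ e\cap S=\emptyset\}\setminus\{\emptyset\},
$$

$$
\mathcal P(s)=\{e\cap C: e\in E,\ e\cap S=\{s\}\}\qquad(s\in S).
$$

These are sets, so equal members are counted once. The family $\mathcal P(s)$ may contain the empty set.

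We call the members of $\mathcal F$ *traces*. The *degree* $d(v)$ of a candidate $v$ is the number of traces containing it. A candidate $v$ is *secure* if $\{v\}\in\mathcal F$, and *insecure* otherwise. A vertex $s\in S$ is *settled* if $\emptyset\in\mathcal P(s)$.

**Observation 3.1.** *If all candidates are secure and all vertices of $S$ are settled, then $S\cup C$ is irredundant. In particular, no other extension is a maximal irredundant set.*

*Proof.* For a secure or settled vertex $v$, some edge $e$ satisfies $e\cap(S\cup C)=\{v\}$. ∎

The algorithm branches until this observation applies. For disjoint $J,Y\subseteq C$, let

$$
\langle J;Y\rangle=(S\cup J,\ C\setminus(J\cup Y))
$$

be the instance obtained by *including* $J$ and *excluding* $Y$. We omit braces around single vertices. Algorithm 1 uses the rules of Section 3.2, with ties broken by a fixed order.

**Algorithm 1: Set-first enumeration.** Call $\mathrm{enum}(\emptyset,V)$, where $\mathrm{enum}(S,C)$ does the following.

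1. If $\mathcal P(s)$ has no members for some $s\in S$, return.
2. If one of Rules 1–7 applies, take the first such rule, call $\mathrm{enum}$ on its children in order, and return.
3. Put $I=S\cup C$. Output $I$ if it is a maximal irredundant set and, at every ancestor, the current recursion path goes to the first child having $I$ as an extension.

The last test prevents repetitions, because two children may share an extension.

### 3.2 A Pivoting Technique for Irredundant Sets

Each rule selects one vertex as a pivot and branches according to the following lemma.

**Lemma 3.1 (Pivoting).** *Let $I$ be an extension of $(S,C)$.*

*(a) For every $p\in I\cap C$, some trace $A$ satisfies $A\cap I=\{p\}$.*

*(b) For every $s\in S$, some $A\in\mathcal P(s)$ satisfies $A\cap I=\emptyset$.*

*Proof.* Let $e$ be a private edge of the given vertex with respect to $I$. Since $S\subseteq I$, we have $e\cap S=\emptyset$ in (a) and $e\cap S=\{s\}$ in (b). Take $A=e\cap C$. ∎

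*Pivoting on a candidate.* The first five rules handle insecure candidates.

**Rule 1.** If an insecure $p$ has $d(p)=0$, the only child is $\langle\emptyset;p\rangle$.

**Rule 2.** If an insecure $p$ has $d(p)\ge3$, the children are $\langle\emptyset;p\rangle$ and $\langle p;\emptyset\rangle$.

Rule 2 is the set-first step. It includes $p$ without choosing its private edge.

**Rule 3.** Suppose that $p$ is insecure and that the set $Y$ of other candidates lying in every trace through $p$ is nonempty. The children are $\langle\emptyset;p\rangle$ and $\langle p;Y\rangle$.

Rule 3 covers every insecure candidate of degree one. Hence, when Rules 1–3 do not apply, the following holds.

> $(\ast)$ Every insecure $p$ lies in exactly two traces, $A_1\cup\{p\}$ and $A_2\cup\{p\}$, where $A_1,A_2\subseteq C\setminus\{p\}$ are nonempty and disjoint.

We name these sets so that $|A_1|\le|A_2|$.

**Rule 4.** If an insecure $p$ has $|A_1|\ge2$, the children are $\langle\emptyset;p\rangle$, $\langle p;A_1\rangle$, and $\langle p;A_2\rangle$.

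**Rule 5.** Suppose that an insecure $p$ has $A_1=\{x\}$. If $x$ is secure, put $Y=A_2$. Otherwise, by $(\ast)$, the traces through $x$ are $\{p,x\}$ and $B\cup\{x\}$ for a nonempty $B\subseteq C\setminus\{p,x\}$, and we put $Y=A_2\cup B$. The children are

$$
\langle\emptyset;p\rangle,\qquad\langle p;x\rangle,\qquad\langle\{p,x\};Y\rangle .
$$

*Pivoting on a chosen vertex.* When Rules 1–5 do not apply, every candidate is secure. The last two rules resolve the postponed choices.

**Rule 6.** If an unsettled $s\in S$ has $|\mathcal P(s)|\ge4$, take a vertex $v$ from any member of $\mathcal P(s)$. The children are $\langle\emptyset;v\rangle$ and $\langle v;\emptyset\rangle$.

**Rule 7.** Suppose that an unsettled $s\in S$ has $1\le|\mathcal P(s)|\le3$. Let $\{x_1\},\dots,\{x_t\}$ be the singletons in $\mathcal P(s)$. Let $B_1,\dots,B_r$ be the members of $\mathcal P(s)$ containing no $x_i$. The children are

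$$
\langle\{x_1,\dots,x_{i-1}\};x_i\rangle\quad(1\le i\le t),\qquad
\langle\{x_1,\dots,x_t\};B_j\rangle\quad(1\le j\le r).
$$

In Rule 7 we have $t+r\le3$, and $|B_j|\ge2$ for all $j$.

**Example 3.1.** On the cycle $u_1\cdots u_5$, Rule 2 applies at the root with pivot $u_1$. After $u_1$ is included, the traces are $\{u_2,u_3,u_4\}$ and $\{u_3,u_4,u_5\}$. Rule 3 now applies to $u_2$, and its second child is $(\{u_1,u_2\},\{u_5\})$. There $u_5$ is secure, $u_2$ is settled, and $\mathcal P(u_1)=\{\{u_5\}\}$. Rule 7 excludes $u_5$, which gives the solution $\{u_1,u_2\}$. The three initial options for the private neighbor of $u_1$ were never enumerated.

**Lemma 3.2.** *Algorithm 1 outputs exactly the maximal irredundant sets, each once.*

*Proof.* We first check that every extension $I$ of an instance is an extension of one of its children.

This is immediate for Rules 2 and 6. In Rules 1, 3, 4, and 5, the first child covers the case $p\notin I$. If $p\in I$, Lemma 3.1(a) gives a trace meeting $I$ in $p$ alone.

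- In Rule 1, no such trace exists.
- In Rule 3, this trace contains $Y$, so $I$ avoids $Y$.
- In Rule 4, it follows that $I$ avoids $A_1$ or $A_2$.
- In Rule 5, the second child covers $x\notin I$. If $x\in I$, the trace $\{p,x\}$ serves neither $p$ nor $x$. Thus $I$ avoids $A_2$, and it also avoids $B$ when $x$ is insecure.

In Rule 7, if some $x_i$ is missing from $I$, the least such $i$ gives the required child. Otherwise, the member of $\mathcal P(s)$ supplied by Lemma 3.1(b) contains no $x_i$, so it is one of the $B_j$.

Now let $I$ be a maximal irredundant set. Start at the root and always move to the first child having $I$ as an extension. Every move decreases $|C|$, so this path ends at a leaf. By Lemma 3.1(b), the leaf does not return in Step 1. No rule applies there, so all candidates are secure and all chosen vertices are settled. Observation 3.1 gives $I=S\cup C$. Step 3 outputs $I$ at this leaf and at no other, and it outputs only maximal irredundant sets. ∎

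### 3.3 Theoretical Analysis

We begin with lower bounds on the output size. The bound for graphs is known [9], and we include its short proof.

**Theorem 3.1.** *If $5$ divides $n$, some $n$-vertex graph has $10^{n/5}$ maximal irredundant sets. If $7$ divides $n$, some hypergraph with $n$ vertices and $n$ edges has $35^{n/7}$ of them.*

*Proof.* The count is multiplicative over disjoint unions, so it suffices to treat $n=5$ and $n=7$.

In the 5-cycle, every pair is irredundant. Up to symmetry, a triple is $\{u_1,u_2,u_3\}$ or $\{u_1,u_2,u_4\}$, and in both cases $u_2$ has no private neighbor. The maximal irredundant sets are therefore the 10 pairs.

In the Fano plane, each point lies on three lines, and any other point lies on exactly one of them. Hence every triple is irredundant. Every set of four points contains a point that is joined to the other three by distinct lines, and this point has no private edge. The maximal irredundant sets are therefore the 35 triples. ∎

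For the upper bound, set

$$
a=\frac85,\qquad b=\frac{19}{16},\qquad g=ab=\frac{19}{10}.
$$

Call a trace *counted* if it is a singleton or contains an insecure candidate. Let $\mathcal F^*$ be the family of counted traces. For $s\in S$, define

$$
w(s)=\begin{cases}0&\text{if $s$ is settled},\\ \max\{0,\ |\mathcal P(s)|-3\}&\text{otherwise}.\end{cases}
$$

The *potential* of an instance is

$$
\Phi(S,C)=a^{|C|}\cdot b^{|\mathcal F^*|}\cdot\prod_{s\in S}b^{w(s)} .
$$

The last factor pays for the postponed choices. Note that $\Phi\ge1$ always.

**Lemma 3.3.** *Let $v\in C$.*

*(a) After $v$ is included or excluded, every other secure candidate remains secure.*

*(b) Excluding $v$ multiplies $\Phi$ by at most $a^{-1}$. The factor is at most $g^{-1}$ if the map $A\mapsto A\setminus\{v\}$ sends two counted traces to the same set, or sends a counted trace to a set that is not a counted trace of the new instance. In particular, the factor is at most $g^{-1}$ if $v$ is secure.*

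*(c) Including an insecure $v$ multiplies $\Phi$ by at most $a^{-1}b^{-\min\{d(v),3\}}$.*

*(d) Including a secure $v$ multiplies $\Phi$ by at most $g^{-1}$. The factor is at most $g^{-1}b^{-1}$ if $v$ also lies in a member of $\mathcal P(s)$ for some $s$ with $w(s)>0$.*

*Proof.* Both operations decrease $|C|$ by one.

*Exclusion.* Every member $A$ of $\mathcal F$ or of a family $\mathcal P(s)$ is replaced by $A\setminus\{v\}$, and the empty set is dropped from $\mathcal F$. Thus other secure candidates stay secure, settled vertices stay settled, and no $w(s)$ increases.

We claim that every new counted trace $A'$ is the image of an old counted trace. Write $A'=A\setminus\{v\}$ with $A\in\mathcal F$, and suppose that $A$ was not counted. Then all vertices of $A$ were secure, so all vertices of $A'$ still are. Since $A'$ is counted, it is a singleton $\{x\}$. The vertex $x$ was already secure, so $A'$ is also the image of the old counted trace $\{x\}$.

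It follows that $|\mathcal F^*|$ does not increase, and that it decreases under either condition in (b). If $v$ is secure, the counted trace $\{v\}$ is sent to the empty set, so the second condition holds.

*Inclusion.* The members containing $v$ are deleted from $\mathcal F$ and from each old $\mathcal P(s)$. All other members are unchanged. Hence no other candidate changes its security status, settled vertices stay settled, and no old $w(s)$ increases. The family $\mathcal F^*$ loses exactly its members containing $v$. The new family is

$$
\mathcal P(v)=\{A\setminus\{v\}: v\in A\in\mathcal F\},
$$

which has $d(v)$ members.

If $v$ is insecure, all $d(v)$ traces through it were counted. The total exponent of $b$ therefore decreases by at least

$$
d(v)-\max\{0,d(v)-3\}=\min\{d(v),3\}.
$$

If $v$ is secure, it becomes settled, so $w(v)=0$, and the counted trace $\{v\}$ disappears. Under the additional condition in (d), the family $\mathcal P(s)$ loses a member, so $w(s)$ decreases as well. ∎

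Let $T(S,C)$ be the number of leaves in the search tree rooted at $(S,C)$.

**Lemma 3.4.** *Every instance satisfies $T(S,C)\le\Phi(S,C)$.*

*Proof.* We use induction on $|C|$. A leaf has $T=1\le\Phi$. At any other node, call the potential of a child divided by $\Phi(S,C)$ its *ratio*. It suffices to show that the ratios sum to at most one.

We apply Lemma 3.3 to one vertex at a time, performing inclusions before exclusions. We use

$$
a^{-1}=0.625,\qquad b^{-1}<0.8422,\qquad b^{-3}<0.5972,
$$

$$
g^{-1}<0.5264,\qquad g^{-2}<0.2771,\qquad g^{-3}<0.1458,\qquad g^{-4}<0.0768 .
$$

*Rule 1.* The only ratio is at most $a^{-1}<1$.

*Rule 2.* The sum is at most $a^{-1}+a^{-1}b^{-3}<0.999$.

*Rule 3.* Since Rule 1 does not apply, $d(p)\ge1$. Including $p$ contributes a factor of at most $g^{-1}$, and excluding the nonempty set $Y$ contributes at most $a^{-1}$. The sum is at most $a^{-1}+a^{-1}g^{-1}<0.955$.

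*Rule 4.* Including $p$ contributes at most $a^{-1}b^{-2}$, and excluding $A_i$ contributes at most $a^{-2}$. The sum is at most $a^{-1}+2a^{-1}g^{-2}<0.972$.

*Rule 5.* The second child has ratio at most $a^{-1}b^{-2}\cdot a^{-1}=g^{-2}$.

For the third child, include $p$ first. After this, $x$ is either secure or insecure with the single trace $B\cup\{x\}$. In both cases, including $x$ contributes at most $g^{-1}$. The third ratio is therefore at most

$$
a^{-1}b^{-2}\cdot g^{-1}\cdot a^{-|Y|}=g^{-3}a^{1-|Y|}.
$$

If $|Y|\ge2$, the sum is at most $a^{-1}+g^{-2}+a^{-1}g^{-3}<0.994$.

Otherwise $Y=A_2=\{y\}$ for some vertex $y$. We examine the first child, which excludes $p$.

- If $x$ is secure, the counted traces $\{x\}$ and $\{p,x\}$ have the same image.
- If $x$ is insecure, then $B=\{y\}$, so $\{x,y\}$ is a counted trace. Excluding $p$ turns $\{p,x\}$ and $\{p,y\}$ into singletons. Both $x$ and $y$ are then secure, so $\{x,y\}$ is no longer counted.

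In both cases, Lemma 3.3(b) bounds the first ratio by $g^{-1}$. The sum is at most $g^{-1}+g^{-2}+g^{-3}<0.950$.

*Rule 6.* The vertex $v$ is secure and $w(s)>0$. The sum is at most $g^{-1}+g^{-1}b^{-1}<0.970$.

*Rule 7.* All candidates are secure, and they remain so by Lemma 3.3(a). Each inclusion or exclusion therefore contributes at most $g^{-1}$. Since $r\le3-t$ and $|B_j|\ge2$, the sum is at most

$$
\sum_{i=1}^{t}g^{-i}+(3-t)\,g^{-t-2}.
$$

For $t=0,1,2,3$, this is less than $0.832$, $0.819$, $0.881$, and $0.950$, respectively. ∎

**Theorem 3.2.** *A hypergraph with $n$ vertices and $m$ edges has at most $(8/5)^n(19/16)^m$ maximal irredundant sets. In particular, an $n$-vertex graph has at most $1.9^n$ maximal irredundant sets.*

*Proof.* By Lemma 3.2, distinct maximal irredundant sets are output at distinct leaves. By Lemma 3.4, there are at most $\Phi(\emptyset,V)\le a^nb^m$ leaves. For graphs, apply Property 2.2. ∎

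**Theorem 3.3.** *Algorithm 1 lists the maximal irredundant sets of an $n$-vertex graph in $O(1.9^n)$ time and polynomial space.*

*Proof.* The search tree has depth at most $n$, and each node has at most three children. Each node takes polynomial time, including the test in Step 3, which inspects only the recursion stack and the children of its instances. The space is therefore polynomial, and the time is the number of leaves times a polynomial.

Lemma 3.3 holds for all $a,b>1$ with $g=ab$. Lemma 3.4 additionally uses finitely many strict inequalities that are continuous in $a$. Both lemmas thus remain valid for some $a'<8/5$ with the same $b$. The tree has at most $(a'b)^n$ leaves, and $a'b<1.9$, so the polynomial factor is absorbed. ∎

### 3.4 Hypergraphs with Linearly Many Edges

The bound of Theorem 3.2 exceeds $2^n$ when $m\ge1.3n$. For larger ratios $m/n$, the set-first approach still gives an exponential saving if we raise the threshold 3.

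**Theorem 3.4.** *For every $\lambda>0$ there is an $\varepsilon>0$ such that every hypergraph with $n$ vertices and at most $\lambda n$ edges has at most $(2-\varepsilon)^n$ maximal irredundant sets. No single $\varepsilon>0$ works for all $\lambda$.*

*Proof.* Choose an integer $D\ge\max\{3,4\lambda\}$ with $D^{\lambda/D}\le2^{1/4}$. For $\beta>1$, put $\alpha=1+\beta^{-D}\in(1,2)$. Fix $\beta$ so close to 1 that

$$
\sum_{i=1}^{D}\alpha^{-i}\le1
\qquad\text{and}\qquad
(\alpha/2)^{3/4}\beta^{\lambda}<1. \tag{1}
$$

The first condition can be met because the sum tends to $1-2^{-D}$ as $\beta\to1$. For the second, the logarithm of the left side vanishes at $\beta=1$ and has derivative $\lambda-3D/8<0$ there.

Let $u(S)$ be the number of edges disjoint from $S$, and put $\Psi(S,C)=\alpha^{|C|}\beta^{u(S)}$. Each inclusion or exclusion multiplies $\Psi$ by at most $\alpha^{-1}$. Let $M(S,C)$ be the number of maximal irredundant sets that are extensions of $(S,C)$. We prove by induction on $|C|$ that

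$$
M(S,C)\le(2/\alpha)^{n/4}\,\Psi(S,C). \tag{2}
$$

*Case I: $S\cup Z$ is not irredundant for some $Z=\{z_1,\dots,z_t\}\subseteq C$ with $0\le t\le D$.* If $t=0$, there is no extension. Otherwise, Property 2.1 shows that every extension misses some $z_i$. It is therefore an extension of one of the instances $\langle\{z_1,\dots,z_{i-1}\};z_i\rangle$. Induction and the first inequality in (1) give (2).

*Case II: some candidate $p$ lies in at least $D$ edges disjoint from $S$.* Excluding and including $p$ multiply $\Psi$ by at most $\alpha^{-1}$ and $\alpha^{-1}\beta^{-D}$, respectively. These factors sum to 1, so induction gives (2).

*Case III: neither case applies.* Every candidate $p$ is secure. Otherwise, take $p$ and one other candidate from each of the fewer than $D$ edges that contain $p$ and avoid $S$. This gives a set $Z$ as in Case I.

For an unsettled $s\in S$, let $m_s$ be the number of edges $e$ with $e\cap S=\{s\}$. Then $m_s>D$, since otherwise one candidate from each such edge would give a set $Z$ as in Case I. These edge sets are disjoint for distinct $s$, so $\sum_s m_s\le\lambda n$.

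Let $I$ be counted by $M(S,C)$, and choose a private edge $e_s$ with respect to $I$ for each unsettled $s$. The set

$$
S\cup\Bigl(C\setminus\bigcup_s e_s\Bigr)
$$

contains $I$. It is irredundant, because secure and settled vertices have private edges, and each unsettled $s$ has $e_s$. By maximality, this set equals $I$. Thus the choices $e_s$ determine $I$. Since $x^{1/x}$ decreases for $x\ge3$,

$$
M(S,C)\le\prod_s m_s\le\prod_s D^{m_s/D}\le2^{n/4}.
$$

We also have $M(S,C)\le2^{|C|}$. With $h=\min\{|C|,n/4\}$, we obtain

$$
M(S,C)\le2^h=\alpha^h(2/\alpha)^h\le\alpha^{|C|}(2/\alpha)^{n/4},
$$

which proves (2).

At the root, (2) gives

$$
M(\emptyset,V)\le2^n\bigl((\alpha/2)^{3/4}\beta^{\lambda}\bigr)^n .
$$

The first statement now follows from (1).

For the second statement, take all $k$-subsets of a $(2k-1)$-element set as edges. A set is irredundant exactly when it has at most $k$ elements. Disjoint copies of this hypergraph have $O_k(n)$ edges and $\binom{2k-1}{k}^{n/(2k-1)}$ maximal irredundant sets. The base $\binom{2k-1}{k}^{1/(2k-1)}$ tends to 2 as $k$ grows. ∎

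## 4 Minimum and Maximum Irredundant Set Search

To solve the search problems, run Algorithm 1 and keep a smallest and a largest output. Theorem 3.3 gives the following.

**Theorem 4.1.** *For an $n$-vertex graph $G$, maximal irredundant sets of sizes $\mathrm{ir}(G)$ and $\mathrm{IR}(G)$ can be found in $O(1.9^n)$ time and polynomial space.*

The same procedure optimizes any polynomial-time computable objective over the maximal irredundant sets. Since the analysis uses only $m\le n$, it also applies when closed neighborhoods are replaced by open neighborhoods, by in-neighborhoods in a digraph, or by balls of a given radius.

*Comparison to existing algorithms.* Up to polynomial factors, the polynomial-space algorithms of [1] take $1.99914^n$ time for $\mathrm{ir}(G)$ and $1.9369^n$ time for $\mathrm{IR}(G)$. Theorem 4.1 improves both. With exponential space, $\mathrm{IR}(G)$ alone can be computed slightly faster. It equals the size of a maximum induced matching in the $2n$-vertex incidence graph of the closed neighborhoods, so the algorithm of Xiao and Tan [15] finds it in about $1.3752^{2n}\approx1.8912^n$ time.

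## 5 Conclusion

We proved that an $n$-vertex graph has at most $1.9^n$ maximal irredundant sets and that they can be listed in $O(1.9^n)$ time and polynomial space. All three levels of the domination chain therefore have bounds exponentially below $2^n$. The main step was to postpone the choice of private neighbors and to pay for it in the potential.

We do not claim that the base 1.9 is optimal. By Theorems 3.1 and 3.2, the best base lies between $10^{1/5}\approx1.5849$ and $1.9$ for graphs. For hypergraphs with $m\le n$, it lies between $35^{1/7}\approx1.6618$ and $1.9$. Any bound for graphs below $35^{n/7}$ must therefore use more about closed neighborhoods than their number.
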